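\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\wt}{\operatorname{wt}}

\title{Hamiltonian Cycles and Treewidth\\ in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that Hamiltonicity of a planar graph, given with a tree-decomposition of width $w$, can be tested in randomized time $(2+\sqrt2)^w n^{O(1)}$, a bound previously known for path-decompositions. The result extends to graphs of bounded genus, and more generally to graphs with no $K_{3,t}$ minor. The base $2+\sqrt2$ is optimal, even for path-decompositions of planar graphs, unless the randomized primal pathwidth SETH fails. We also count the Hamiltonian cycles of an $n$-vertex planar graph in deterministic time $O(2^{5.04\sqrt n})$, improving the previous deterministic bound of $O(2^{5.543\sqrt n})$ for deciding whether one exists.
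\end{abstract}

\section{Introduction}

A Hamiltonian cycle is a cycle through all vertices of a graph. Testing for one is a standard application of dynamic programming on graphs of low width. On a tree-decomposition of width $w$, the Cut\&Count method does so in randomized time $4^w n^{O(1)}$~\cite{CutCount}. On a path-decomposition, Cygan, Kratsch, and Nederlof~\cite{CKN} lowered the base of the exponential to $2+\sqrt2$, and gave a matching reduction from satisfiability. Their time bound does not carry over to the steps at which two branches of a tree-decomposition are joined. Bojikian, Chekan, and Kratsch~\cite{BCK}, who found the base $1+\sqrt2$ for cutwidth, single out the base for treewidth as an open problem.

A second question, raised by Lokshtanov, Marx, and Saurabh~\cite{LMS} and by Baste and Sau~\cite{BS}, is whether such bases become smaller on planar graphs. Van Geffen et al.~\cite{GJKM} addressed this for independent sets and dominating sets. Here we answer both questions for Hamiltonian cycles in planar graphs, and in graphs on any fixed surface: the base is $2+\sqrt2$ for treewidth as well as for pathwidth. We do not determine the base for the treewidth of arbitrary graphs.

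A related line of research measures the time for planar Hamiltonicity by the number of vertices, using sphere-cut decompositions~\cite{DPBF} and fast matrix multiplication~\cite{Dorn}. The best deterministic bound is $O(2^{5.543\sqrt n})$, due to Caroppo et al.~\cite{Meanders}. The best randomized bound is $O(2^{5.034\sqrt n})$, due to Pino, Bodlaender, and van Rooij~\cite{PBR} (as updated in~\cite{Meanders}). These figures, like ours, use the bound $\omega<2.372$ on the exponent of matrix multiplication~\cite{Omega}.

\subsection{Decompositions and hypotheses}

Input graphs are simple and have $n$ vertices. Our algorithms assume that they are 2-connected, as every Hamiltonian graph is. We use the following notions.

\begin{description}
\item[Tree- and path-decompositions.] A tree-decomposition is a tree whose nodes are vertex sets, called bags, such that every edge lies in a bag and the bags containing any one vertex form a nonempty subtree. Its width is the largest bag size minus one. In a path-decomposition the tree is a path.

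\item[Cutwidth.] The cutwidth of a vertex ordering is the largest number of edges that leave one of its prefixes.

\item[Branch-decompositions.] A branch-decomposition of $G$ is a tree whose leaves are the edges of $G$ and whose interior nodes have degree three. For an edge set $F$, let $\partial F$ be the set of vertices incident both to $F$ and to its complement. The width is the largest $|\partial F|$ over the sets $F$ cut off by a tree edge. Each interior node divides the edges of $G$ into three parts. We call a vertex \emph{active} at the node if it is incident to at least two parts, and \emph{triple} if it is incident to all three.

\item[Primal pathwidth SETH.] The primal graph of a CNF formula $\phi$ joins two variables when they share a clause. The primal pathwidth SETH of Lampis~\cite{Lampis} asserts that for no $\epsilon>0$ can 3-SAT be solved in time $(2-\epsilon)^p|\phi|^{O(1)}$, given a path-decomposition of the primal graph of width $p$. Its randomized version also excludes bounded-error algorithms. The lower bounds in~\cite{CKN,BCK,GJKM} assume the stronger ordinary SETH, which we avoid in view of recently announced subexponential algorithms~\cite{AfterETH}.
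\end{description}

\subsection{New results}

For every fixed $t$, we test Hamiltonicity of $K_{3,t}$-minor-free graphs in randomized time $(2+\sqrt2)^w n^{O(1)}$ on tree-decompositions (\autoref{thm:treewidth}). This algorithm does not use fast matrix multiplication. For planar graphs we also obtain randomized time $O(2^{4.46\sqrt n})$ for testing and deterministic time $O(2^{5.04\sqrt n})$ for counting (\autoref{thm:sqrt}). All three bounds extend to finding the minimum weight of a Hamiltonian cycle, the traveling salesperson problem, for polynomially bounded integer weights.

In the other direction, we show by a reduction that a base below $2+\sqrt2$ for planar pathwidth, or below $1+\sqrt2$ for planar cutwidth, would refute the primal pathwidth SETH (\autoref{thm:lower}).

\section{Treewidth and triple vertices}

The expensive vertices in a join are the triple ones. In this section we show that, when $K_{3,t}$ is excluded, the joins can be arranged so that there are few of them, without enlarging any bag. We first treat a single bag.

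\begin{lemma}
\label{lem:bag}
Let $t\ge3$, let $|X|\ge 3$, and let $\mathcal S$ be a family of proper subsets of $X$, with repetitions allowed. Suppose that every two elements of $X$ lie in a common member of $\mathcal S$, and that the incidence graph of $X$ and $\mathcal S$ has no $K_{3,t}$ minor. Then in polynomial time we can find a tree with leaf set $\mathcal S$ and interior degree three such that, at each interior node, fewer than $t^2$ elements occur in leaves in all three directions.
\end{lemma}

\begin{proof}
Call such elements triple at that node. Three disjoint connected subgraphs of the incidence graph, which we call \emph{hubs}, have fewer than $t$ common neighbors outside themselves. In particular, for distinct members $A$ and $B$,
\begin{equation}
\label{eq:small}
A\cup B\ne X\quad\Longrightarrow\quad |A\cap B|<t.
\end{equation}
To see this, take $z\notin A\cup B$, and use as hubs the node $A$, the node $B$, and $z$ together with all members containing it.

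By a caterpillar on a sequence of members we mean the tree that starts with the first member and attaches the others one at a time. An element that is triple where $H$ is attached belongs to $H$. There are three cases.

\emph{Case 1: some member $A$ has $|X\setminus A|<t$.} Fix $z\notin A$. Use a caterpillar that takes $A$ first, then the other members that avoid $z$, and then the members that contain $z$. A member $H\ne A$ that avoids $z$ has size less than $2t$, by~\eqref{eq:small}. If $H$ contains $z$, then an element of $A$ that is triple where $H$ is attached also lies in a later member. It is therefore adjacent to three hubs: $A$, $H$, and $z$ together with the other members containing $z$. So every node has fewer than $2t$ triple elements.

\emph{Case 2: Case 1 fails, and $A\cup B=X$ for two members $A,B$.} The disjoint sets $P=X\setminus B$ and $Q=X\setminus A$ each have size at least $t$. Let $H$ be a third member of size at least $2t$. It meets one of $A,B$, say $A$, in at least $t$ elements. By~\eqref{eq:small} it contains $Q$. Then $|H\cap B|\ge t$, so it also contains $P$. There is at most one such $H$, since two of them and $A$ would have the elements of $P$ as common neighbors.

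Divide $\mathcal S$ into the members contained in $A$, the remaining members contained in $B$, and the family $\mathcal S'$ of members meeting both $P$ and $Q$. Each group is nonempty and has at most one member of size at least $2t$. Form a rooted caterpillar on each group, starting with a largest member, and join the three roots to a central node. The other nodes have fewer than $2t$ triple elements. An element that is triple at the center lies in $A\cap B$ and in a member of $\mathcal S'$. The subgraph on $P\cup Q\cup\mathcal S'$ is connected, because every pair in $P\times Q$ lies in a member of $\mathcal S'$. Using it as a hub with $A$ and $B$ shows that there are fewer than $t$ such elements.

\emph{Case 3: neither case applies.} Now any two members share at most $t-1$ elements. We show that every member $A$ has size less than $t^2$, so that any caterpillar will do. Choose distinct $y,z\notin A$, and let $\mathcal H$ consist of the members that contain $y$ and $z$ and meet $A$.

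Suppose first that $\mathcal H$ has $t$ members $H_1,\dots,H_t$, and choose $u_i\in H_i\cap A$. If some $x$ lay in no $H_i$, then the $H_i$ would be common neighbors of three hubs: $y$, $z$, and the subgraph formed by $x$, the members containing $x$, and the elements $u_i$. Hence the $H_i$ cover $X$, and $|A|\le t(t-1)$.

Otherwise $\mathcal H$ covers at most $(t-1)^2$ elements of $A$. Every other element of $A$ is adjacent to three hubs: $A$; $y$ with the members containing $y$ but not $z$; and $z$ with the members containing $z$ but not $y$. There are at most $t-1$ of these elements, so again $|A|\le t(t-1)$.
\end{proof}

We need two facts about minimal chordal supergraphs. First, one can be found inside any chordal supergraph of $G$ by deleting added edges, one at a time, for as long as chordality can be preserved~\cite{RTL}. Second, by a theorem of Bouchitt\'e and Todinca~\cite{BT}, every maximal clique $X$ of a minimal chordal supergraph has the following property:
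\begin{itemize}
\item[$(*)$] Any two vertices of $X$ are adjacent in $G$, or have neighbors in a common component of $G-X$.
\end{itemize}

\begin{lemma}
\label{lem:triple}
Let $G$ be 2-connected with no $K_{3,t}$ minor, $t\ge3$. From a tree-decomposition of width $w$ we can compute in polynomial time a branch-decomposition with at most $w+1$ active vertices and fewer than $t^2$ triple vertices at each interior node.
\end{lemma}

\begin{proof}
Complete every bag to a clique, pass to a minimal chordal supergraph of $G$ inside the result, and take a clique tree of it. This is a tree-decomposition of width at most $w$ whose bags satisfy $(*)$. No bag contains another, and by 2-connectivity every bag has at least three vertices. Assign each edge of $G$ to one bag containing it.

For a bag $X$, let $\mathcal S_X$ consist of the edges assigned to $X$ and the sets $X\cap X'$ for the neighboring bags $X'$. These are proper subsets of $X$. An edge within $X$ that is assigned elsewhere lies in some $X\cap X'$, and so does the neighborhood of any component of $G-X$. By $(*)$, every pair in $X$ therefore lies in a member of $\mathcal S_X$.

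For each neighboring bag $X'$, choose $u\in X'\setminus X$, and let $C_{X'}$ be the component of $G-(X\cap X')$ containing $u$. Its vertices occur only in bags on the $X'$ side of the tree, so these components are disjoint from $X$ and from each other. Applying $(*)$ in $X'$ to $u$ and each vertex of $X\cap X'$ shows that all of $X\cap X'$ is adjacent to $C_{X'}$. By contracting these components and subdividing the edges assigned to $X$, we obtain the incidence graph of $\mathcal S_X$ as a minor of a subdivision of $G$. Subdividing edges cannot create a minor of minimum degree three, so \autoref{lem:bag} applies.

Construct its tree for every bag. For each pair of neighboring bags, delete the two leaves that represent their intersection and join the neighbors of these leaves. The result is a branch-decomposition of $G$. Each member of $\mathcal S_X$ stands for a set of edges: either a single edge, or all edges assigned on one side of $X$. A vertex incident to two of these sets belongs to both corresponding members. So the active vertices at a node built for $X$ lie in $X$, and its triple vertices are among the elements bounded by \autoref{lem:bag}.
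\end{proof}

\section{Treewidth and Hamiltonian cycles}

Our algorithm draws the graph along its branch-decomposition, removes the crossings, and evaluates a sum over systems of disjoint curves in the plane. The tables for this sum come from the height representation of the Temperley--Lieb algebra, which is classical in statistical mechanics~\cite{Pasquier} and has been used in algorithms for the Jones polynomial~\cite{AJL}. We prove the facts about it that we need.

A \emph{diagram} of length $m$ is a row of $m$ positions with labels $\ell_i\in\{0,1,2\}$, together with a noncrossing perfect matching of the positions labeled $1$. We draw its arcs in a half-plane. The labels will be degrees in a partial solution, and the arcs will be its paths.

A \emph{height system} is an interval of integers containing $0$, with a positive weight $\alpha(a,b)$ for each ordered pair of consecutive heights, such that
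\[
\sum_{b:\,|a-b|=1}\frac{\alpha(a,b)}{\alpha(b,a)}=\delta
\]
does not depend on $a$. A \emph{word} of length $m$ is a sequence $(h_0,\ell_1,h_1,\dots,\ell_m,h_m)$ of heights and labels, where $|h_i-h_{i-1}|=1$ if $\ell_i=1$ and $h_i=h_{i-1}$ otherwise. We use two systems. In each there are $O(\lambda^m)$ words with a given first or last height.
\begin{itemize}
\item The \emph{three-height system} has heights $0,1,2$, with $\alpha(0,1)=\alpha(2,1)=\sqrt2$ and $\alpha(1,0)=\alpha(1,2)=1$. Here $\delta=\sqrt2$. Words are counted by powers of $2I+M$, where $M$ is the adjacency matrix of a three-vertex path, so $\lambda=2+\sqrt2$.
\item The \emph{integer system} has all integer heights, with $\alpha(a,a+1)=\xi$ and $\alpha(a+1,a)=1$ for a positive integer $\xi$. Here $\delta=\xi+1/\xi$ and $\lambda=4$.
\end{itemize}

We represent a diagram $D$ by a vector $v_D$ indexed by the words with $h_0=h_m=0$. An entry is zero unless the word has the labels of $D$ and every arc $(i,j)$, $i<j$, satisfies $h_{i-1}=h_j$ and $h_i=h_{j-1}$. In that case it equals
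\[
\prod_{\text{arcs }(i,j)}\alpha(h_{i-1},h_i).
\]
Equivalently, each region of the half-plane receives a height, the unbounded region receives $0$, and each arc contributes $\alpha(\text{outside height},\text{inside height})$.

To \emph{tie} two consecutive positions labeled $1$ is to delete them and join their partners by an arc. If they were matched to each other, we delete their arc instead, and say that a loop has been closed.

\begin{lemma}
\label{lem:local}
Each of the following operations, at a specified place, is carried out on the vectors $v_D$ by a linear map with $O(1)$ nonzero entries in each row and column: inserting or deleting a position labeled $0$ or $2$; inserting two consecutive positions joined by an arc; and tying, with the result multiplied by $\delta$ when a loop is closed.
\end{lemma}

\begin{proof}
The first operation only renames coordinates. For the second, replace the height $a$ at the insertion point by $(a,1,b,1,a)$, with coefficient $\alpha(a,b)$, for each neighbor $b$ of $a$. For the third, set
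\[
v'(\dots,a,\dots)=\sum_{b:\,|a-b|=1}\frac{v(\dots,a,1,b,1,a,\dots)}{\alpha(b,a)}.
\]
If the two positions were matched to each other, this replaces the weight of their arc by $\sum_b\alpha(a,b)/\alpha(b,a)=\delta$.

Otherwise, tying merges the two regions on either side of the pair, and the region between the two positions survives. So height assignments to the new diagram correspond bijectively to old assignments in which the merged regions have the same height $a$. Let $b$ be the height between the positions. If their partners lie on opposite sides of the pair, both old arcs have weight $\alpha(b,a)$, as does the new arc. If their partners lie on the same side, the old arcs have weights $\alpha(b,a)$ and $\alpha(a,b)$, and the new arc has weight $\alpha(a,b)$. In both cases division by $\alpha(b,a)$ gives the correct entry.
\end{proof}

To \emph{join} diagrams of lengths $p+q$ and $q+r$, place them side by side, and pair the last $q$ positions of the first with the first $q$ positions of the second in nested order. Discard the result unless the labels in every pair sum to two. Otherwise, starting with the innermost pair, tie the pairs labeled $(1,1)$ and delete the others.

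The vector of two diagrams placed side by side is the tensor product of their vectors, with height zero between them. By \autoref{lem:local}, joining is therefore carried out, with a factor $\delta$ for each closed loop, by the bilinear map
\begin{equation}
\label{eq:join}
v(uu')=\sum_z v_1(uz)\,\gamma(z)\,v_2(z^*u').
\end{equation}
Here $u$ is a word of length $p$ from height $0$ to some height $a$, and $u'$ and $z$ are words of lengths $r$ and $q$ from $a$ to $0$. The word $z^*$ is the reversal of $z$ with each label $\ell$ replaced by $2-\ell$. The number $\gamma(z)$ is the product of $1/\alpha(h_i,h_{i-1})$ over the steps of $z$ labeled $1$. For each $a$, Equation~\eqref{eq:join} is a matrix product with dimensions $O(\lambda^p)$, $O(\lambda^q)$, and $O(\lambda^r)$.

Crossings are handled by a parity argument. To \emph{smooth} a crossing of two curves is to reconnect its four ends in one of the two noncrossing ways. The proof below is a geometric form of the three-term relation modulo two that underlies the rank bound in~\cite{CKN}.

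\begin{lemma}
\label{lem:smooth}
Consider a finite system of closed curves in the plane whose intersections are finitely many transverse double points. The number of ways to smooth all crossings and obtain exactly one loop is odd if and only if the system consists of exactly one curve.
\end{lemma}

\begin{proof}
Cut out one crossing. The rest of the system joins its four ends in two pairs. Of the three ways to reconnect the ends, one makes two closed curves through them and the other two make one. Hence an even number of the three resulting systems consist of a single curve. Modulo two, the indicator of being a single curve is thus the sum of the indicators for the two smoothings. Apply induction on the number of crossings.
\end{proof}

\begin{theorem}
\label{thm:treewidth}
Let $G$ have no $K_{3,t}$ minor and have edge weights in $\{0,\dots,W\}$, with $W\ge1$. Given a tree-decomposition of width $w$, we can decide whether $G$ is Hamiltonian, and find the minimum weight of a Hamiltonian cycle, in randomized time
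\[
(2+\sqrt2)^{w}\,2^{O(t^2)}\,(nW)^{O(1)}.
\]
The answer is correct with probability at least $1/2$, and any reported weight is the weight of a Hamiltonian cycle.
\end{theorem}

\begin{proof}
We may assume $t\ge3$. Take the branch-decomposition from \autoref{lem:triple}, subdivide one tree edge to form a root, and draw the tree with its root at the top. We route wires through a thickening of this tree. This follows Eppstein's planarization along a carving decomposition~\cite{Eppstein}, where sweeping over the crossings one at a time does not increase the size of any cut.

A tree edge with the set $F$ below it carries one wire for each vertex of $\partial F$. At the leaf for an edge $uv$, the wires of $u$ and $v$ start at the ends of a segment representing $uv$. At a node with child sets $F_1,F_2$, let $T$ be the set of triple vertices (empty at the root), and let
\[
P=\partial F_1\setminus\partial F_2,\qquad
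Q=(\partial F_1\cap\partial F_2)\setminus T,\qquad
R=\partial F_2\setminus\partial F_1.
\]
By crossing consecutive wires, bring the two bundles into the orders $(P,T,Q)$ and $(Q^{\mathrm{rev}},T,R)$. Connect the two wires of each vertex in $Q$ by nested arcs. Then cross further wires until the two wires of each vertex in $T$ are consecutive, and fuse each such pair into one wire. The wires that remain are those of $\partial(F_1\cup F_2)$. There are polynomially many crossings in all.

The wires of a vertex form a tree with one leaf at each incident edge. Given a spanning 2-regular subgraph $C$, draw the segments of its edges and, for each vertex, the wire path between its two edges in $C$. This gives one closed curve for each cycle of $C$. Define
\[
Z(y)=\sum_C y^{\wt(C)}\sum_{\sigma}(\sqrt2)^{\operatorname{loops}(\sigma)},
\]
where $\sigma$ ranges over the ways to smooth all crossings of these curves.

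We compute $Z$ from the leaves upward, using the three-height system. A partial solution below a cross-section of a bundle is a choice of edges and smoothings there, giving degree two to every vertex whose wires have ended. Label each wire by the number of chosen edges that feed into it, which must be at most two. The wires labeled $1$ are the ends of disjoint curves, so the partial solution defines a diagram $D$. We maintain the sum, over partial solutions, of
\[
y^{\text{weight}}\,(\sqrt2)^{\text{number of closed loops}}\,v_D.
\]
The sum is updated as follows, treating each pair of labels on the affected wires separately.
\begin{itemize}
\item At the leaf for $e$ there are two terms: labels $(0,0)$ with coefficient $1$, and a single arc with coefficient $y^{\wt(e)}$.
\item At a crossing with labels $(1,1)$, add the identity map to the map that ties the two positions and inserts a new arc. These are the two smoothings. At any other crossing, delete a position labeled $0$ or $2$ and reinsert it on the other side.
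\item At a fusion, discard labels whose sum exceeds two. For labels $(1,1)$, tie them and insert a position labeled $2$. In the remaining cases, delete a position labeled $0$.
\item To connect the wires of $Q$, apply Equation~\eqref{eq:join}.
\end{itemize}
In each join, $p+q+r=|P|+|Q|+|R|+2|T|\le w+t^2$, and no stored word is longer than this. Each step therefore takes $(2+\sqrt2)^{w+t^2}n^{O(1)}$ arithmetic operations. The entries are polynomials of degree at most $nW$ over $\mathbb Z[\frac12,\sqrt2]$. Their coefficients have polynomial bit length, since each is a sum of $2^{n^{O(1)}}$ products of polynomially many constants.

Write $Z=Z_0+\sqrt2\,Z_1$ with $Z_0,Z_1\in\mathbb Z[y]$. A smoothing with an odd number $c$ of loops contributes $2^{(c-1)/2}y^{\wt(C)}$ to $Z_1$, and the others contribute nothing. By \autoref{lem:smooth},
\[
Z_1(y)\equiv\sum_{C\text{ Hamiltonian}}y^{\wt(C)}\pmod 2.
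\]

Finally, let $m=|E(G)|$, and run this computation with each weight replaced by $(2mn+1)\wt(e)+\rho(e)$, where the $\rho(e)$ are independent and uniform in $\{1,\dots,2m\}$. If $G$ is Hamiltonian then, by the isolation lemma~\cite{MVV}, its lightest Hamiltonian cycle is unique with probability at least $1/2$. Report the smallest exponent with an odd coefficient in $Z_1$, divided by $2mn+1$ and rounded down. If there is no such exponent, report that there is no Hamiltonian cycle.
\end{proof}

\begin{corollary}
\label{cor:genus}
On graphs embeddable in any fixed surface, Hamiltonicity can be tested in randomized time $(2+\sqrt2)^w n^{O(1)}$, given a tree-decomposition of width $w$.
\end{corollary}

\begin{proof}
By Euler's formula, a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor.
\end{proof}

\section{Branchwidth and the number of vertices}

Every 2-connected plane graph has a \emph{sphere-cut} branch-decomposition of minimum width, which can be found in polynomial time~\cite{ST,DPBF}. In it, each set $F$ cut off by a tree edge is separated from the other edges by a simple closed curve that meets the graph exactly in $\partial F$. The three curves at an interior node can be taken to bound the three regions formed by three internally disjoint arcs between two points, the \emph{poles}. Only a pole can be a triple vertex. The width $b$ is at most $\sqrt{4.5n}$~\cite{FT}. As in Dorn's method~\cite{Dorn}, we speed up the joins by fast matrix multiplication.

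\begin{theorem}
\label{thm:sqrt}
Let $G$ be planar, with nonnegative integer edge weights bounded by a polynomial in $n$. The minimum weight of a Hamiltonian cycle can be found in randomized time $O(2^{4.46\sqrt n})$. The number of Hamiltonian cycles of each weight can be found in deterministic time $O(2^{5.04\sqrt n})$.
\end{theorem}

\begin{proof}
Run the dynamic program of \autoref{thm:treewidth} on a sphere-cut decomposition. In each join, any two of $p,q,r$ sum to at most $b+2$. Let $s=\min(p,q,r)$, and divide the matrices in~\eqref{eq:join} into square blocks of side $\lceil\lambda^s\rceil$. The number of operations for the product is
\[
O\bigl(\lambda^{p+q+r-3s+2.372s}\bigr)
=O\bigl(\lambda^{b+0.372s}\bigr)=O\bigl(\lambda^{1.186b}\bigr).
\]
The other steps take $\lambda^b n^{O(1)}$ operations. Since $1.186\sqrt{4.5}\log_2(2+\sqrt2)<4.46$, the first bound follows.

For the second bound we use the integer system and avoid all crossings. We need one more operation, which \emph{rotates} a diagram by moving its last position to the front. It preserves noncrossing matchings. Writing $e=-h_{m-1}$, it is carried out by the map
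\[
(0,\ell_1,h_1,\dots,h_{m-1},\ell_m,0)\longmapsto
(0,\ell_m,e,\ell_1,h_1+e,\dots,h_{m-1}+e)
\]
with coefficient $\xi^e$. Indeed, the conditions for a nonzero entry correspond under this map. Arcs that avoid the moved position keep their weights, because $\alpha$ is invariant under translation. An arc at the moved position changes weight from $\alpha(0,-e)$ to $\alpha(0,e)=\xi^e\alpha(0,-e)$.

Keep the vertices of $\partial F$ in clockwise order around the disk containing $F$. At a node with poles $x,x'$, rotations bring the two child tables into the orders
\[
(x,P,x',Q)\qquad\text{and}\qquad(Q^{\mathrm{rev}},x',R,x),
\]
where a pole is omitted if it is not a vertex. Join along $Q$, fuse the copies of $x'$, and then rotate and fuse the copies of $x$. The resulting order $(x,P,x',R)$ is clockwise around the parent disk. At the root, the two cyclic orders are opposite, and we join along the whole boundary.

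No smoothing occurs, so the closed loops are exactly the cycles of the chosen subgraph. The computed polynomial is
\[
\sum_C y^{\wt(C)}(\xi+1/\xi)^{\operatorname{cycles}(C)},
\]
summed over spanning 2-regular subgraphs. Evaluate it for $\xi=1,\dots,n+1$, and interpolate in $\delta=\xi+1/\xi$ to obtain the coefficient of $\delta^1$. All numbers are rationals of polynomial bit length, and each join involves $O(b)$ values of the height $a$. The estimate above applies with $\lambda=4$, and $2\cdot1.186\sqrt{4.5}<5.04$.
\end{proof}

\section{Pathwidth and cutwidth}

We now show that the base in \autoref{cor:genus} cannot be improved without improving satisfiability algorithms. As in~\cite{LMS,CKN}, groups of variables travel along the rows of a grid and clauses are tested in its columns. To make the construction planar, we encode the assignments by noncrossing matchings and confine all crossings to tiles of constant size.

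We work with plane multigraphs in which some edges are \emph{forced}. A \emph{tour} is a Hamiltonian cycle containing all forced edges. An unforced edge is \emph{exposed} if it lies on the outer face after the forced edges are deleted.

\begin{lemma}
\label{lem:matchings}
For $r\ge1$ there are noncrossing perfect matchings $\mu_\sigma$ of $\{1,\dots,2r\}$, indexed by $\sigma\in\{0,1\}^{r-1}$, such that the multigraph $\mu_\sigma\cup\mu_{\sigma'}$ is a single cycle if and only if $\sigma$ and $\sigma'$ differ in every bit.
\end{lemma}

\begin{proof}
For $r=1$ use the arc $(1,2)$. To pass from $r-1$ to $r$, add the arc $(2r-1,2r)$ if the new bit is $0$. If it is $1$, replace the arc $(1,z)$ by $(1,2r)$ and $(z,2r-1)$. Neither step creates a crossing. If two new bits agree, the two matchings share an arc, which forms a cycle on only two of the points. If they differ, the union is obtained from the previous union by subdividing one edge twice.
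\end{proof}

The next gadget can realize any of these matchings, with any pattern of degrees. In a graph with designated terminals, a \emph{state} is a subgraph that contains all forced edges and gives every nonterminal degree two.

\begin{lemma}
\label{lem:selector}
For every $\beta$ there is a \emph{selector}: a multigraph drawn without crossings in a half-plane, with terminals $x_1,\dots,x_\beta$ in order on the boundary, that has the following properties.
\begin{itemize}
\item A state is determined by its intersection with a set of \emph{control edges}. These remain exposed when a mirror image is attached at the terminals.
\item For every diagram $D$ of length $\beta$ with at least one arc, there is an acyclic state in which $x_i$ has degree $\ell_i$ and the paths pair their endpoints as in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Put the terminals on a vertical line. To their left put an unforced vertical path $p_1\dots p_{4\beta}$, the \emph{rail}, and join $x_i$ to $p_{4i-3},\dots,p_{4i}$ by unforced edges. From each $p_j$ run a forced horizontal track to the left, and connect tracks $2j-1$ and $2j$ at their left ends.

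A \emph{switch} on tracks $j,j+1$ is made by cutting both tracks and joining the four new ends by an unforced 4-cycle. A state uses either its two horizontal edges or its two vertical edges. Consider the matching of the tracks formed by the paths to the left of the switch. The first choice leaves it unchanged. The second ties $j,j+1$ and inserts the arc $(j,j+1)$.

Every noncrossing perfect matching $\nu$ of the tracks can be produced by a sequence of such steps without closing a loop. Indeed, unless $\nu$ is the initial matching, it has an arc $(j,j+1)$ directly beneath an arc $(a,b)$. Replacing these by $(a,j)$ and $(j+1,b)$ gives a noncrossing matching of smaller total arc length, from which one step produces $\nu$. Insert the switches of one such sequence for every $\nu$, one sequence after another. Setting the unwanted switches horizontally lets us produce any $\nu$.

The control edges are the rail edges and one edge of each switch. Every $p_j$ uses exactly one unforced edge, so these determine the state. They remain exposed as claimed.

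Now fix $D$. If $x_i$ is the $k$th terminal labeled $1$, connect it to $p_{4i-3}$ when $k$ is odd and to $p_{4i}$ when $k$ is even. The other rail vertices form runs of even length; divide these runs into consecutive pairs. Each terminal labeled $2$ is adjacent to both vertices of some pair, and we connect one such pair through that terminal. Connect all other pairs by rail edges.

It remains to choose $\nu$. Start with the matching of $D$ on the rail vertices attached to terminals labeled $1$, and add the pairs one at a time. When adding $(j,j+1)$, let $z$ be the nearest point already present on one side; by symmetry assume $z<j$. If $z'$ is the partner of $z$, replace their arc by arcs joining $z$ to $j$ and $j+1$ to $z'$. The matching stays noncrossing, and an existing path is diverted through the new pair. At the end we have the required state.
\end{proof}

To impose logical conditions we use the exclusive-or lines of Garey, Johnson, and Tarjan~\cite{GJT}. A \emph{line} is a simple curve joining interior points of two distinct unforced edges. It requires a tour to use exactly one of them. Lines are in general position and may cross forced edges and other lines, but nothing else. We recall the construction in the form that we need.

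\begin{lemma}
\label{lem:xor}
A plane multigraph with lines can be replaced by one without lines that has a tour if and only if the original has a tour obeying all lines. The replacement takes place in a small neighborhood of the lines, and adds $O(1)$ vertices for each line and each crossing.
\end{lemma}

\begin{proof}
Treat the lines one at a time. Where a line crosses a forced edge, replace a short piece of that edge by two parallel unforced edges. Every tour uses exactly one of them. End the line at the nearer one and restart it from the other; the two new lines together impose the old condition.

Now consider a resulting line between edges $uu'$ and $vv'$, which crosses no edge. Near its ends, subdivide these edges into unforced paths $ua_1a_2a_3a_4u'$ and $vb_1b_2b_3b_4v'$. Replace the line by four forced edges $a_ib_i$ running alongside it. On the first path a tour must use either $\{ua_1,a_2a_3,a_4u'\}$ or $\{a_1a_2,a_3a_4\}$, and likewise on the second. Making the same choice on both paths closes a 4-cycle, which is impossible. Making different choices gives a single path through all eight new vertices, in place of exactly one of $uu'$ and $vv'$.

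Other lines that ended on $uu'$ now end on $ua_1$ or $a_4u'$, which are used exactly when $uu'$ was, and similarly for $vv'$. A line that crossed the replaced line now crosses four forced edges. The size bound follows.
\end{proof}

Lines allow us to impose any Boolean condition on a bounded set of exposed edges. A pair of parallel unforced edges inserted into a forced edge represents a variable and its negation, and a line can equate the variable with the use of an exposed edge. To require that exactly one of three literals is true, insert into a forced edge the outerplanar graph with entry $s$, exit $s'$, and unforced edges
\[
sa,\ sb,\ ab,\ ac,\ bc,\ bs',\ cs'.
\]
Its Hamiltonian paths from $s$ to $s'$ are $sabcs'$, $sacbs'$, and $sbacs'$. Each omits exactly one of the outer edges $sa,ac,cs'$, and each omits a different one. Join these three edges by lines to the three literals. With auxiliary variables, such one-in-three constraints express every Boolean relation~\cite{Schaefer}.

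\begin{theorem}
\label{thm:lower}
Suppose that, for some $\epsilon>0$, Hamiltonicity of planar graphs can be tested in time $(2+\sqrt2-\epsilon)^w n^{O(1)}$ given a path-decomposition of width $w$, or in time $(1+\sqrt2-\epsilon)^w n^{O(1)}$ given an ordering of cutwidth $w$. Then, for some $\epsilon'>0$, satisfiability of a CNF formula $\phi$ can be tested in time $(2-\epsilon')^p|\phi|^{O(1)}$ given a path-decomposition of its primal graph of width $p$. The same holds for randomized algorithms.
\end{theorem}

\begin{proof}
Let $\kappa=2$ for pathwidth and $\kappa=1$ for cutwidth. We may assume $\epsilon<1$. Let $\beta$ be a large constant, chosen below.

\emph{Links.} A link consists of a selector and its mirror image. When $\kappa=2$ we identify corresponding terminals, and when $\kappa=1$ we join them by unforced edges. Choose a labeling with $2r\ge2$ labels equal to $1$, and choose $\sigma\in\{0,1\}^{r-1}$. When $\kappa=2$, the other labels are $0$ or $2$ and the right selector receives the labels $2-\ell_i$. When $\kappa=1$, the other labels are $2$ on both sides. Using \autoref{lem:selector}, fix a left state realizing $\mu_\sigma$ and a right state realizing the matching for the complement of $\sigma$.

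By the degree conditions and \autoref{lem:matchings}, one of these left states and one of these right states extend to a tour of the link exactly when they come from the same choice. The number of choices is
\[
N=\sum_{r\ge1}\binom{\beta}{2r}\kappa^{\beta-2r}2^{r-1}
=\frac{(\kappa+\sqrt2)^\beta+(\kappa-\sqrt2)^\beta}{4}-\frac{\kappa^\beta}{2}.
\]
Let $g=\lfloor\log_2N\rfloor$, and encode the strings of $g$ bits by distinct choices. Since $g/\beta$ tends to $\log_2(\kappa+\sqrt2)$, we can fix $\beta$ so that
\begin{equation}
\label{eq:beta}
(\kappa+\sqrt2-\epsilon)^{\beta/g}<2.
\end{equation}

\emph{Instructions.} Assign the variables of $\phi$ to $p+1$ one-bit registers so that variables in a common bag have different registers. Scan the path-decomposition. When a variable first appears, issue an instruction that \emph{releases} its register, allowing its value to change. For each clause, issue a \emph{test} of that clause at some bag containing all of its variables. This gives $m=|\phi|^{O(1)}$ instructions. The formula is satisfiable exactly when some sequence of register contents, changing only as the releases allow, passes all tests. Divide the registers into $q=\lceil(p+1)/g\rceil$ groups of $g$, padding the last group.

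\emph{The grid.} Take a grid of tiles with rows $1,\dots,q$ and columns $0,\dots,m+1$. For $0\le j\le m$, place a link $L_{i,j}$ across the border of tiles $(i,j)$ and $(i,j+1)$, with one selector in each. In every column draw a long thin cycle of forced edges that passes between the selectors, with a constant number of edges in each tile.

To \emph{splice} two neighboring components, delete a forced edge from each, on a common face, and connect the components by two noncrossing forced edges between the freed ends. Tours of the result correspond to pairs of tours of the components. Splice each link to the column cycle on its right, and splice the links of the first row also to the column cycle on their left. The splices form a tree, so a tour of the whole graph is an independent choice of a tour in every link.

\emph{The conditions.} In each tile, insert variable and one-in-three gadgets into the column cycle, and use lines within the tile to require that each selector is in one of the states encoding a string. In tile $(i,j)$ with $1\le j\le m$, also require that the two encoded strings agree, except possibly in a register released by instruction $j$.

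If instruction $j$ is a test, give each tile of column $j$ an incoming and an outgoing flag variable. Require the outgoing flag to be true exactly when the incoming flag is true or the tile's string satisfies the clause. Equate the outgoing flag with the incoming flag of the next row, using one line. Require the first incoming flag to be false and the last outgoing flag to be true.

The two selectors of a link must encode the same string, and every string is possible. So a tour obeying the lines exists exactly when $\phi$ is satisfiable. Apply \autoref{lem:xor}, subdivide every forced edge, and delete duplicate edges. The result is a simple planar graph that is Hamiltonian exactly when $\phi$ is satisfiable. There are only finitely many kinds of tile, so it can be built in polynomial time, and each tile has at most $c$ vertices for a constant $c$ depending on $\beta$. Apart from the connections at the terminals, each edge stays in one tile or joins two consecutive tiles of a column.

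\emph{The width.} List the tiles column by column, in increasing row order. For $\kappa=2$, let the bag for $(i,j)$ contain the nonterminal vertices of tiles $(i-1,j)$ and $(i,j)$, the terminals of $L_{i',j}$ for $i'\le i$, and the terminals of $L_{i',j-1}$ for $i'\ge i$, omitting objects that do not exist. These bags form a path-decomposition of width at most $\beta(q+1)+2c$. For $\kappa=1$, order the vertices by tile. Each prefix is left by at most $\beta(q+1)$ edges between terminals and $O(c^2)$ other edges. In both cases the width is $(\beta/g)p+O(1)$, and~\eqref{eq:beta} completes the proof.
\end{proof}

\begin{corollary}
Assume the randomized primal pathwidth SETH. For planar graphs, for graphs on any fixed surface, and for $K_{3,t}$-minor-free graphs with any fixed $t\ge3$, the smallest $c$ for which Hamiltonicity can be tested in randomized time $c^w n^{O(1)}$ on tree-decompositions of width $w$ is $c=2+\sqrt2$.
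\end{corollary}

\begin{proof}
Each class contains all planar graphs. Combine \autoref{thm:treewidth}, \autoref{cor:genus}, and \autoref{thm:lower}.
\end{proof}

\end{document}
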